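\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\NL}{N_L}
\newcommand{\NR}{N_R}
\newcommand{\chif}{\chi_f}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[Fractional coloring of degenerate $K_{t,t}$-free graphs]{A short proof of the fractional coloring bound for degenerate $K_{t,t}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

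\begin{document}
\begin{abstract}
Dense induced bipartite subgraphs can be found by fractionally coloring degenerate graphs. Following this route, Kuang, Lin, and Wang recently proved that $\chif(G)\le d/(\log d-16t\log\log d)$ for every $d$-degenerate $K_{t,t}$-free graph $G$, provided that $d$ is large in terms of $t$. We give a short proof of their theorem, with $7t$ in place of $16t$. It uses one supermartingale and one double count.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Half of the edges of any graph can be retained in a bipartite subgraph, and the Max-Cut problem asks how many more can be kept; see~\cite{Alon,Edwards}. Cliques show that nothing similar holds for \emph{induced} bipartite subgraphs without a sparsity assumption. Erd\H{o}s, Faudree, Pach, and Spencer~\cite{EFPS} considered such subgraphs in triangle-free graphs. Later, in response to conjectures of Esperet, Kang, and Thomass\'e~\cite{EKT}, Kwan, Letzter, Sudakov, and Tran~\cite{KLST} showed that excluding any fixed graph $H$ from a graph of minimum degree $d$ forces an induced bipartite subgraph of average degree $\Omega_H(\log d/\log\log d)$.

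Sharper bounds have come from fractional coloring. The \emph{fractional chromatic number} $\chif(G)$ is the least $r$ such that some random independent set of $G$ contains each vertex with probability at least $1/r$. Call $G$ \emph{$d$-degenerate} if it has a \emph{$d$-degeneracy ordering}, that is, a vertex ordering in which no vertex has more than $d$ earlier neighbors. By an argument from~\cite{EKT}, an upper bound on $\chif$ for the $d$-degenerate graphs in a hereditary class produces dense induced bipartite subgraphs in all graphs of minimum degree at least $d$ in that class.

\subsection{\texorpdfstring{$K_{t,t}$}{K(t,t)}-free graphs}

This note gives a new proof of the two results of Kuang, Lin, and Wang on $K_{t,t}$-free graphs~\cite[Theorems~1.1 and~1.3]{KLW}. They obtained both statements below with $16t$ in place of $7t$.

\begin{theorem}\label{thm:bipartite}
Let $t\ge2$ be an integer, and let the integer $d$ be large enough in terms of $t$. If $G$ is $K_{t,t}$-free and has minimum degree at least $d$, then some induced bipartite subgraph of $G$ has average degree at least $\log d-7t\log\log d$.
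\end{theorem}

For $K_{t,t}$-free graphs of maximum degree $\Delta$, Anderson, Bernshteyn, and Dhawan~\cite{ABD} bounded the chromatic number by $(1+o(1))\Delta/\log\Delta$. Bounds in terms of degeneracy are more recent. Martinsson~\cite{Martinsson} and Martinsson and Steiner~\cite{MS} proved that $\chif(G)\le(4+o(1))d/\log d$ for triangle-free $d$-degenerate graphs, settling a conjecture of Harris~\cite{Harris}, and Dhawan~\cite{Dhawan} found a second proof using entropy. Allen, Dhawan, and Noel~\cite{ADN} reached the leading constant $1$ for $C_4$-free graphs and asked the following.

\begin{problem}[Allen--Dhawan--Noel]\label{prob:ADN}
For fixed $t$, does $\chif(G)\le(1+o(1))d/\log d$ hold for all $d$-degenerate $K_{t,t}$-free graphs $G$?
\end{problem}

The order of magnitude $d/\log d$ follows from work of Dhawan, Nguyen, and Rathi~\cite{DNR}. The problem was solved in~\cite{KLW}, and we prove the solution in the following form.

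\begin{theorem}\label{thm:main}
Let $t\ge2$ be an integer, and let the integer $d$ be large enough in terms of $t$. If $G$ is $d$-degenerate and $K_{t,t}$-free, then
\[
\chif(G)\le\frac{d}{\log d-7t\log\log d}.
\]
\end{theorem}

Graphs of large girth constructed in~\cite[Theorem~1.4]{ADN} show that the leading constant cannot be lowered.

\subsection{The method}

We keep the framework of the earlier proofs. The vertices carry weights and are considered in order. Each is selected with probability equal to its weight, and a vertex that is not selected raises the weights of its later neighbors. This procedure comes from~\cite{Martinsson,MS}, and our version is close to those in~\cite{ADN,Dhawan}. As in~\cite{DLMVY,YZ}, we do without equalizing coin flips. To study one vertex, we forbid the selection of its earlier neighbors, a device from~\cite{Martinsson} and~\cite[Section~4]{MS}. From~\cite{KLW} we take the division of the steps into light and heavy ones, and the idea of controlling the heavy ones by a weighted K\H{o}v\'ari--S\'os--Tur\'an inequality.

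The simplification comes from two changes. First, we raise the weights by slightly less than the amount that would preserve their expectations. Second, when a vertex is blocked by a selected neighbor, it keeps its weight, and we go on counting that weight at a discount. The resulting potential bounds both the quantity we need to estimate and the total weight that enters the K\H{o}v\'ari--S\'os--Tur\'an inequality. The negative drift created by the first change pays for the second, and also for the variance of the light steps. One application of a maximal inequality then suffices. This replaces the covariance and submartingale estimates of~\cite{KLW}, as well as the analysis there of running maxima, total variation, and second moments. The case $t=2$ needs no separate treatment.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} collects three standard tools. Section~\ref{sec:sampler} defines the random independent set, and Section~\ref{sec:proof} proves Theorems~\ref{thm:main} and~\ref{thm:bipartite}. Section~\ref{sec:remarks} records an extension.

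\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $\log$ is the natural logarithm. Given a vertex ordering, $\NL(v)$ and $\NR(v)$ denote the sets of neighbors of $v$ that come before and after $v$. We call these its \emph{left-neighbors} and \emph{right-neighbors}.

The first lemma is~\cite[Theorem~3.1]{EKT}. It is needed only to deduce Theorem~\ref{thm:bipartite}.

\begin{lemma}[Esperet--Kang--Thomass\'e]\label{lem:EKT}
A graph $H$ of average degree $D$ has an induced bipartite subgraph whose average degree is at least $D/\chif(H)$.
\end{lemma}

The second is Ville's inequality~\cite{Ville}. It is Markov's inequality applied to the process stopped when it first reaches or exceeds $\lambda$.

\begin{lemma}[Ville]\label{lem:ville}
If $W_0,\ldots,W_K$ is a nonnegative supermartingale with $W_0=1$, then for every $\lambda>0$ the probability that $\max_iW_i\ge\lambda$ is at most $1/\lambda$.
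\end{lemma}

The third is the double count of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST}, carried out with weights. A related weighted form is due to Fox, Kwan, and Spink~\cite[Lemma~3.3]{FKS}.

\begin{lemma}\label{lem:KST}
Let $t\ge2$, $h>0$, and $\eps\ge2t^2h$. Let the elements of a finite set $A$ have weights in $[0,h]$, with total at most $M$. Let $(B_j)_{j\in J}$ be a finite family of subsets of $A$, where $B_j$ has total weight $y_j\ge\eps$. If any $t$ distinct elements of $A$ lie together in $B_j$ for at most $m$ indices $j$, then
\[
\sum_{j\in J}y_j\le\frac{2mM^t}{\eps^{t-1}}.
\]
\end{lemma}

\begin{proof}
Give each ordered $t$-tuple of distinct elements of $A$ the product of the weights of its entries. These tuples have total weight at most $M^t$. Choosing the entries one at a time, we see that the tuples inside $B_j$ have total weight at least
\[
y_j(y_j-h)\cdots(y_j-(t-1)h)\ge y_j\eps^{t-1}(1-th/\eps)^{t-1}\ge y_j\eps^{t-1}/2.
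\]
Now sum over $j$, noting that each tuple is counted at most $m$ times.
\end{proof}

\section{Sampling an independent set}\label{sec:sampler}

Let $G$ be a $K_{t,t}$-free graph with a $d$-degeneracy ordering $v_1,\ldots,v_n$. Put $L=\log d$. All that we require of $d$ is that $\log L\ge5$ and $L>7t\log L$.

\subsection{The procedure}

Set
\[
\eps=L^{-2},\qquad \beta=1-3\eps,\qquad h=L^{-5t},\qquad R=L-(5t+1)\log L,\qquad \alpha=\frac{R-2\log L}{d}.
\]
Then $0<d\alpha<R<L$ and $t<L$. Since $e^R=dh/L$, it follows that
\begin{equation}\label{eq:parameters}
\alpha<\alpha e^R\le h\qquad\text{and}\qquad 2t^2h\le\eps.
\end{equation}
During the procedure below, each vertex has a weight and is either \emph{free} or \emph{blocked}.

\medskip
\begin{algorithm}[H]
\caption{Sampling with damped weights}\label{alg:sample}
Start with $I=\varnothing$ and with every vertex $w$ free and of weight $p(w)=\alpha$\;
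\For{$i=1,\ldots,n$}{
  Let $q_i=p(v_i)$ if $v_i$ is free, and $q_i=0$ if it is blocked\;
  Toss a coin that shows heads with probability $q_i$\;
  \eIf{the coin shows heads}{
    Put $v_i$ into $I$ and block every vertex of $\NR(v_i)$\;
  }{
    Replace $p(w)$ by $\min\{h,(1+\beta q_i)p(w)\}$ for every free $w\in\NR(v_i)$\;
  }
}
\end{algorithm}
\medskip

A blocked vertex is never selected, so $I$ is independent. We say \emph{time $i$} for the moment after step $i$, write $p_i(w)$ for the weight of $w$ at that time, and let $\F_i$ be the $\sigma$-algebra generated by the first $i$ coins. Two facts are immediate from the rules.
\begin{enumerate}
\item[(a)] All weights lie in $[\alpha,h]$, and no weight ever decreases.
\item[(b)] Neither the weight nor the status of $v_j$ changes after time $j-1$.
\end{enumerate}

\subsection{A change of measure}

From now on, fix a vertex $v=v_{K+1}$ and put $A=\NL(v)$. Let $\Pp$ be the law of Algorithm~\ref{alg:sample}. Let $\Qq$ be the law of its first $K$ steps when the coin of every vertex in $A$ is forced to show tails. All other rules, including the definition of $q_i$ and the raising of weights, stay the same. In particular, (a) and (b) still hold.

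\begin{lemma}\label{lem:measure}
We have
\[
\Pp(v\in I)=\E_{\Qq}\Bigl[\min\Bigl\{h,\ \alpha\prod_{v_i\in A}(1+\beta q_i)\Bigr\}\prod_{v_i\in A}(1-q_i)\Bigr].
\]
\end{lemma}

\begin{proof}
We have $\Pp(v\in I)=\sum_\omega\Pp(\omega)q_{K+1}(\omega)$, where $\omega$ runs over the outcomes of the first $K$ coins. If a vertex of $A$ shows heads in $\omega$, then $q_{K+1}(\omega)=0$ and $\Qq(\omega)=0$. Otherwise $v$ is free at time $K$, and $q_{K+1}(\omega)$ is the minimum in the statement. In this case, multiplying the conditional probabilities of the individual coins gives $\Pp(\omega)=\Qq(\omega)\prod_{v_i\in A}(1-q_i)$.
\end{proof}

The expression inside the expectation is close to $\alpha$ whenever $\sum_{v_i\in A}q_i\le R$. Our task is therefore to show that this event is likely under $\Qq$.

\section{\texorpdfstring{$K_{t,t}$}{K(t,t)}-free graphs: Proof of Theorem~\ref{thm:main}}\label{sec:proof}

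\subsection{The potential}

In this subsection we work under $\Qq$. For $0\le i\le K$, define
\[
Z_i=\sum_{\substack{a\in A\\ \text{free at time }i}}p_i(a)\ +\ \eps\sum_{\substack{a\in A\\ \text{blocked at time }i}}p_i(a).
\]
Then $Z_0\le d\alpha$, and
\begin{equation}\label{eq:dominates}
\sum_{a\in A}p_i(a)\le\frac{Z_i}{\eps},
\qquad
\sum_{j\le i+1,\ v_j\in A}q_j\le Z_i.
\end{equation}
The second inequality holds because, by (b), a vertex $v_j$ with $j\le i+1$ and $q_j>0$ is free and has weight $q_j$ at time $i$.

For $1\le i\le K$, let $D_i=Z_i-Z_{i-1}$, and let $Y_i$ be the total weight of the free vertices of $A\cap\NR(v_i)$ at time $i-1$. Only these vertices can change their contribution to the potential at step $i$, so
\begin{equation}\label{eq:increment}
D_i=-(1-\eps)Y_i\quad\text{on heads},\qquad 0\le D_i\le\beta q_iY_i\quad\text{on tails}.
\end{equation}
In either case $D_i\le q_iY_i$.

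Step $i$ is \emph{heavy} if $Y_i>\eps$. A step that is not heavy is \emph{internal} if $v_i\in A$, and \emph{ordinary} if $v_i\notin A$. The type of step $i$ is determined by $\F_{i-1}$, as are $q_i$ and $Y_i$. Let $X_i$ be the sum of $D_j$ over the ordinary steps $j\le i$. We first show that the ordinary steps are unlikely to raise the potential by much.

\begin{lemma}\label{lem:ordinary}
With $\Qq$-probability at least $1-1/L$, we have $X_i<\log L$ for all $0\le i\le K$.
\end{lemma}

\begin{proof}
Condition on $\F_{i-1}$, and suppose that step $i$ is ordinary. Its coin shows heads with probability $q_i$, and $Y_i\le\eps$. Hence~\eqref{eq:increment} gives $|D_i|\le1$ and
\begin{align*}
\E_{\Qq}[D_i\mid\F_{i-1}]&\le-(1-\eps)q_iY_i+\beta q_iY_i=-2\eps q_iY_i,\\
\E_{\Qq}[D_i^2\mid\F_{i-1}]&\le q_iY_i^2+q_i^2Y_i^2\le2\eps q_iY_i.
\end{align*}
As $e^z\le1+z+z^2$ for $|z|\le1$, we obtain $\E_{\Qq}[e^{D_i}\mid\F_{i-1}]\le1$. At all other steps $X_i=X_{i-1}$. Thus $(e^{X_i})_{i=0}^K$ is a supermartingale starting at $1$, and Lemma~\ref{lem:ville} applies with $\lambda=L$.
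\end{proof}

The remaining steps are handled deterministically.

\begin{lemma}\label{lem:induction}
If $X_i<\log L$ for all $0\le i\le K$, then $Z_i\le R$ for all $0\le i\le K$.
\end{lemma}

\begin{proof}
We use induction on $i$, starting from $Z_0\le d\alpha<R$. Suppose that $Z_{i-1}\le R$, so that $Z_{i-1}\le L$. An internal step $j$ has $D_j\le\eps q_j$. By the second inequality in~\eqref{eq:dominates},
\[
\sum_{j\le i\text{ internal}}D_j\le\eps Z_{i-1}\le\eps L\le1.
\]

For the heavy steps, give $A$ the weights $p_{i-1}$. Their total is at most $L/\eps=L^3$, by the first inequality in~\eqref{eq:dominates}. For each heavy step $j\le i$, the set $B_j=A\cap\NR(v_j)$ has weight $y_j\ge Y_j>\eps$, since weights never decrease. Any $t$ distinct vertices lie together in fewer than $t$ of the sets $B_j$, since $G$ is $K_{t,t}$-free. As $D_j\le q_jY_j\le hy_j$, Lemma~\ref{lem:KST} and~\eqref{eq:parameters} give
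\begin{equation}\label{eq:heavy}
\sum_{j\le i\text{ heavy}}D_j\le h\cdot\frac{2tL^{3t}}{\eps^{t-1}}=\frac{2t}{L^2}\le1.
\end{equation}
Adding up the three types of steps, we get $Z_i\le Z_0+X_i+2\le d\alpha+2\log L=R$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:ordinary} and~\ref{lem:induction} and by~\eqref{eq:dominates}, with $\Qq$-probability at least $1-1/L$ we have $\sum_{v_i\in A}q_i\le Z_K\le R$. On this event,
\[
\alpha\prod_{v_i\in A}(1+\beta q_i)\le\alpha e^R\le h.
\]
Also $(1+\beta q_i)(1-q_i)\ge1-3\eps q_i-q_i^2\ge1-4\eps q_i$, because $q_i\le h\le\eps$. So on this event the expression inside the expectation in Lemma~\ref{lem:measure} equals
\[
\alpha\prod_{v_i\in A}(1+\beta q_i)(1-q_i)\ge\alpha(1-4\eps R)\ge\alpha(1-4/L).
\]
That expression is always nonnegative. Using $d\alpha<L$, $\log L\ge5$, and $t\ge2$, we conclude that
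\[
\Pp(v\in I)\ge\alpha\Bigl(1-\frac4L\Bigr)\Bigl(1-\frac1L\Bigr)
\ge\frac{d\alpha-5}{d}
=\frac{L-(5t+3)\log L-5}{d}
\ge\frac{L-7t\log L}{d}.
\]
The law of $I$ does not depend on the vertex $v$, which was arbitrary, so the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
Among the nonempty induced subgraphs of $G$ with minimum degree at least $d$, let $H$ be minimal under inclusion. Each nonempty proper induced subgraph of $H$ has a vertex of degree less than $d$. Applying this to $H$ minus one vertex shows that $H$ itself has a vertex of degree at most $d$. We can therefore delete the vertices of $H$ one by one, each having degree at most $d$ when it is deleted, and the reverse order is a $d$-degeneracy ordering. Now apply Theorem~\ref{thm:main} and Lemma~\ref{lem:EKT} to $H$, whose average degree is at least $d$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

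The excluded subgraph was used only in~\eqref{eq:heavy}, and only to bound the number of common left-neighbors of $t$ vertices of $A$. The same proof therefore gives more.

\begin{theorem}\label{thm:ordered}
Let $t\ge2$, $m\ge1$, and $d$ be integers with $\log\log d\ge5$ and $\log(d/m)>7t\log\log d$. Suppose that $G$ has a $d$-degeneracy ordering in which any $t$ distinct left-neighbors of a vertex have at most $m$ common left-neighbors. Then
\[
\chif(G)\le\frac{d}{\log(d/m)-7t\log\log d}.
\]
\end{theorem}

\begin{proof}
Take $h=L^{-5t}/m$ and $R=L-\log m-(5t+1)\log L$, and define $\eps$, $\beta$, and $\alpha$ by the same formulas as before. We still have $0<d\alpha<R<L$, $t<L$, and $e^R=dh/L$, so~\eqref{eq:parameters} holds. The bound in~\eqref{eq:heavy} becomes $2mhL^{3t}/\eps^{t-1}=2/L^2\le1$. The rest of the argument is unchanged and yields $\Pp(v\in I)\ge(d\alpha-5)/d\ge(L-\log m-7t\log L)/d$.
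\end{proof}

Every $d$-degeneracy ordering of a $K_{t,m+1}$-free graph satisfies the hypothesis, so Theorem~\ref{thm:ordered} implies the asymmetric bound in~\cite[Theorem~7.2]{KLW}.

Triangle-freeness alone places no bound on $m$, and our treatment of the heavy steps does not apply to that case. Martinsson and Steiner~\cite{MS} conjectured that the leading constant $1$ is correct there as well. The best constant known to us is $2.85$, also from~\cite{KLW}.

\end{document}
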